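\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cu}{\operatorname{Cu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[The UCT problem and the Razak--Jacelon algebra]
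{A direct reduction of the UCT problem to crossed products of the Razak--Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35, 46L55}

\begin{document}

\begin{abstract}
Barlak and Szab\'o proved that all separable, nuclear \cstar-algebras satisfy the UCT as soon as certain crossed products of the Razak--Jacelon algebra $\CW$ by cyclic groups of prime order do.
We give a simpler proof.
It needs neither nuclear dimension, nor the classification of $KK$-contractible or tracially AF \cstar-algebras, nor the Rokhlin property.
The $\CW$-absorption theorem is replaced by a matrix computation, and the model actions are written down explicitly.
\end{abstract}

\maketitle

\section*{Introduction}

The universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS87} computes the groups $KK_*(A,E)$ from the $K$-theory of $A$ and $E$.
A separable \cstar-algebra $A$ satisfies the UCT precisely when
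\begin{equation}\label{eq:uct}
KK_*(A,E)=0\quad\text{for every separable $E$ with } K_*(E)=0;
\end{equation}
see \cite[Proposition 5.3]{Sk88} or \cite[Theorem 23.10.5]{Bla}.
This property holds for type I algebras, is invariant under $KK$-equivalence, and passes to direct summands.
Among separable, nuclear algebras it also passes to sequential inductive limits, and from any two terms of a short exact sequence to the third.
Two algebras with the UCT and isomorphic $K$-groups are $KK$-equivalent.
The UCT problem asks whether \eqref{eq:uct} holds for every separable, nuclear $A$.

Several small classes of algebras are known to decide this problem.
Kirchberg \cite{Ki04} reduced it to purely infinite simple algebras, and Dadarlat \cite{Da03} to simple tracially AF algebras.
Barlak and Szab\'o reduced it to crossed products by finite cyclic groups, first of $\CO_2$ \cite{BS17} and then of the Razak--Jacelon algebra $\CW$ \cite{Ra02,Ja13}.
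The latter result \cite[Theorem 2.3]{BS20} says that it is enough to consider strongly outer, approximately representable actions of $\IZ_p$ on $\CW$, where $p$ runs through any two given primes.

Their proof combines Dadarlat's theorem with two further ingredients.
One is a model action on $\CW$, obtained as the dual of a Rokhlin action on an algebra in Robert's class \cite{Ro12}.
The other, by far the deepest, is the isomorphism $A\otimes\CW\cong\CW$ for every separable, unital, simple, nuclear $A$ with a unique trace.
It is deduced from the nuclear dimension theorem of Sato--White--Winter \cite{SWW15} and the classification theorem of Elliott--Gong--Lin--Niu \cite{EGLN20}.
Nawata \cite{Na23} later proved this isomorphism using central sequence algebras and techniques of Matui--Sato and Schafhauser.
It is also covered, up to stabilization, by the classification in the recent preprint \cite{OAI26}.
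Each of these routes requires a substantial theory.

The purpose of this note is to prove the theorem of Barlak and Szab\'o (Theorem \ref{thm:main}) without any of these absorption results and without Dadarlat's theorem.
The point is that $\CW$ only has to absorb inductive limits with connecting maps $a\mapsto\diag(a,\pi(a))$, where $\pi$ is a finite-dimensional representation.
By nuclearity, a large $\pi$ approximately contains many copies of the identity map.
On the other hand, $N$ and $N+1$ copies of the identity map of $\CW\otimes\CK$ are almost unitarily equivalent for suitable $N$.
After tensoring with $\CW\otimes\CK$ one can therefore erase the entry $a$, and only scalar matrices remain.
The model action is simplified as well: it is implemented by tensor powers of one diagonal $2\times2$ matrix.
The only classification theorem we use is Robert's, which is also used in \cite{BS20}.

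The inductive limits just mentioned, and their use in the UCT problem, go back to Dadarlat \cite{Da00,Da03}; we prove what we need about them.
Lemma \ref{lem:summand} is a finite form of Kasparov's absorption theorem \cite{Ka80}, and the way we use it is inspired by stable uniqueness arguments such as those in \cite{DE02}.
The connecting map of our model was studied by Gong and Lin \cite[Lemma 8.14]{GL20}.
The idea of tensoring with a model action, and the final step that combines two primes, are taken from \cite{BS17,BS20}.

\section{The model actions}

We write $\IZ_p=\IZ/p\IZ$ and use minimal tensor products.
A \cstar-algebra is called \emph{monotracial} if it has a tracial state $\tau$ and every densely defined, lower semicontinuous trace is a multiple of $\tau$.

\begin{defi}
Let $\alpha:\IZ_p\curvearrowright A$ be an action on a separable, monotracial \cstar-algebra.
It is \emph{strongly outer} if, for each $g\neq0$, the extension of $\alpha_g$ to $\pi_\tau(A)''$ is outer.
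(Then $\alpha_g$ itself is outer.)
It is \emph{approximately representable} if there are $\alpha$-invariant contractions $x_{g,n}\in A$ such that $(x_{0,n})_n$ is an approximate unit and, as $n\to\infty$,
\[
x_{g,n}x_{h,n}-x_{g+h,n}\to0\quad\text{and}\quad x_{g,n}^*-x_{-g,n}\to0\quad\text{strictly},
\]
and $x_{g,n}ax_{g,n}^*\to\alpha_g(a)$ in norm, for all $g,h\in\IZ_p$ and $a\in A$.
\end{defi}

\begin{rem}\label{rem:traces}
A densely defined, lower semicontinuous trace is finite on the Pedersen ideal, so its restriction to any \cstar-subalgebra is densely defined.
It is therefore bounded if some monotracial subalgebra contains an approximate unit of the whole algebra.
It follows that an inductive limit of monotracial algebras along non-degenerate embeddings is monotracial.
It also follows that $D\otimes B$ is monotracial if $D$ and $B$ are and $D$ is unital.
Indeed, if $\tau$ is a tracial state on $D\otimes B$ and $b\in B_+$, then $d\mapsto\tau(d\otimes b)$ is a trace on $D$, whence $\tau(d\otimes b)=\tau_D(d)\tau(1\otimes b)=\tau_D(d)\tau_B(b)$.
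\end{rem}

\begin{rem}\label{rem:robert}
Robert's class $\FC$ consists of the \cstar-algebras that are stably isomorphic to sequential inductive limits of one-dimensional NCCW complexes with trivial $K_1$-groups.
Its members satisfy the UCT.
The algebra $\CW$ belongs to $\FC$, is simple and monotracial, and has trivial $K$-theory.
Put $\CV=\CW\otimes\CK$, denote its unitization by $\CV^\sim$, and let $\tau_\CV=\tau_\CW\otimes\Tr$.
We use the following known facts.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item\label{R:local}
A separable \cstar-algebra belongs to $\FC$ if each of its finite subsets lies arbitrarily close to subalgebras belonging to $\FC$.
\item\label{R:iso}
A simple, monotracial algebra in $\FC$ with trivial $K_0$-group is isomorphic to $\CW$.
\item\label{R:maps}
For every real $t>0$ and every $n\geq1$ there is a $*$-homomorphism $\theta:\CV\to M_n(\CV)$ of \emph{weight} $t$, meaning that $(\Tr\otimes\tau_\CV)\circ\theta=t\tau_\CV$.
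It is unique up to approximate unitary equivalence via unitaries in $M_n(\CV^\sim)$.
\item\label{R:Z0}
There is a simple, monotracial algebra $\CZ_0\in\FC$ with $K_0(\CZ_0)=\IZ$ and $K_1(\CZ_0)=0$, and it has an automorphism $\sigma$ with $K_0(\sigma)=-\id$.
\end{enumerate}
Fact \ref{R:local} follows, after stabilizing, from the semiprojectivity of one-dimensional NCCW complexes \cite{ELP98} and \cite[Section 3]{Th19}.
Fact \ref{R:iso} is a case of \cite[Corollary 6.2.4]{Ro12}.
Fact \ref{R:maps} is \cite[Theorem 1.0.1]{Ro12} applied to multiplication by $t$ on $\Cu^\sim(\CV)=\{0\}\sqcup(-\infty,\infty]$; see \cite[Section 6]{Ro12}.
For \ref{R:Z0}, where $\sigma$ also comes from Robert's theorem, see \cite[Definitions 8.1 and 8.13]{GL20} or the summary in \cite[Section 1.3]{CDS25}.
\end{rem}

\begin{prop}[cf.\ {\cite[Proposition 1.5]{BS20}}]\label{prop:model}
For every prime $p$ there is an action $\gamma:\IZ_p\curvearrowright\CW$ with $\CW\rtimes_\gamma\IZ_p\sim_{KK}M_{p^\infty}^{\oplus(p-1)}$ such that $\id_D\otimes\gamma$ is approximately representable and strongly outer for every separable, unital, monotracial \cstar-algebra $D$.
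\end{prop}

\begin{proof}
Let $B$ be the inductive limit of the algebras $B_n=M_{2^n}(\CZ_0)$, $n\geq0$, along the non-degenerate embeddings
\[
B_n\to B_{n+1}=M_2(B_n),\qquad x\mapsto\diag(x,\sigma(x)),
\]
where $\sigma$ is applied entrywise.
Then $B$ is simple, monotracial and in $\FC$.
The connecting maps vanish on $K_0$, so $B\cong\CW$ by \ref{R:iso}.
Put $\xi=e^{2\pi i/p}$ and define scalar diagonal unitaries $u_n\in M_{2^n}$ by
\[
u_0=1,\qquad u_{n+1}=\diag(u_n,\xi u_n).
\]
The actions $g\mapsto\ad(u_n^g)$ of $\IZ_p$ on $B_n$ are compatible with the connecting maps.
Let $\gamma$ be the limit action.

Since $\gamma$ is implemented on $B_n$ by a unitary representation, we have $B_n\rtimes\IZ_p\cong B_n^{\oplus p}$ via $x\lambda_g\mapsto(\xi^{jg}xu_n^g)_{j\in\IZ_p}$.
In this picture the connecting maps of the crossed products are
\[
(y_j)_{j\in\IZ_p}\mapsto\big(\diag(y_j,\sigma(y_{j+1}))\big)_{j\in\IZ_p}.
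\]
On $K_0=\IZ^p\cong\IZ[T]/(T^p-1)$ they act as $1-T$, where $T$ is the cyclic shift.
Thus $K_0(B\rtimes_\gamma\IZ_p)$ arises from this ring by inverting $1-T$, which forces $1+T+\dots+T^{p-1}=0$.
As $p$ is a unit multiple of $(1-\xi)^{p-1}$ in $\IZ[\xi]$, we get
\[
K_0(B\rtimes_\gamma\IZ_p)\cong\IZ[\xi,(1-\xi)^{-1}]=\IZ[\xi,1/p]\cong\IZ[1/p]^{\oplus(p-1)}.
\]
The crossed product has trivial $K_1$-group and satisfies the UCT, because the algebras $B_n^{\oplus p}$ do.
It is therefore $KK$-equivalent to $M_{p^\infty}^{\oplus(p-1)}$.

Now let $\alpha=\id_D\otimes\gamma$, and regard each $u_n$ as a multiplier of $D\otimes B$.
Choose a strictly positive contraction $b\in B_0$.
It is strictly positive in $B$, and its image in $B_n$ is diagonal, so it commutes with every $u_n$.
Hence the elements $x_{g,n}=1_D\otimes u_n^gb^{1/n}$ are invariant and witness that $\alpha$ is approximately representable.

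Finally, let $\tau$ be the tracial state of $D\otimes B$, and suppose that $\alpha_g=\ad(z)$ for some $g\neq0$ and some unitary $z\in\pi_\tau(D\otimes B)''$.
Then $z^*u_n^g$ commutes with $D\otimes B_n$, so $x\mapsto\tau(z^*u_n^gx)$ is a tracial functional of norm at most one on this algebra.
By Remark \ref{rem:traces} and the Jordan decomposition, it equals $c_n\tau$ for a scalar $c_n$ with $|c_n|\leq1$.
As multipliers of $B_{n+1}$ we have $u_n^g=u_{n+1}^g\diag(1,\xi^{-g})$, and $\sigma$ preserves the trace.
Therefore
\[
c_n=\tfrac12(1+\xi^{-g})\,c_{n+1}.
\]
Since $|1+\xi^{-g}|<2$, every $c_n$ is zero.
So the normal functional $\tau(z^*\,\cdot\,)$ vanishes on each $D\otimes B_n$, and hence everywhere.
This contradicts $\tau(z^*z)=1$.
\end{proof}

\section{Main theorem}

We begin with the two observations behind our absorption argument.
The first is a weak form of the quantitative uniqueness theorems in \cite{Ra02,Ro12}, and follows from \ref{R:maps} by the pigeonhole principle.

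\begin{lemma}\label{lem:erase}
For every finite set $G\subset\CV$ and $\eps>0$ there are $N\geq1$ and a unitary $u\in M_{N+1}(\CV^\sim)$ such that
\[
\|u\diag(x,x,\dots,x)u^*-\diag(0,x,\dots,x)\|<\eps\quad\text{for all }x\in G.
\]
\end{lemma}

\begin{proof}
For each $t>0$ choose an endomorphism $\theta_t$ of $\CV$ of weight $t$.
There are uncountably many $t$ and $\CV^G$ is separable, so we find $0<s<t$ with $\|\theta_s(x)-\theta_t(x)\|<\eps/3$ for all $x\in G$.
Put $c=(t-s)^{-1}$ and take an integer $N>cs$.
The two $*$-homomorphisms
\[
\diag(\theta_c\circ\theta_s,\ \theta_{N-cs},0,\dots,0)\quad\text{and}\quad\diag(\theta_c\circ\theta_t,\ \theta_{N-cs},0,\dots,0)
\]
from $\CV$ to $M_{N+1}(\CV)$ agree on $G$ up to $\eps/3$, and have weights $N$ and $N+1$.
By \ref{R:maps}, they are approximately unitarily equivalent to $x\mapsto\diag(0,x,\dots,x)$ and $x\mapsto\diag(x,x,\dots,x)$, respectively.
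\end{proof}

For a unital \cstar-algebra $R$, we view $M_k$ as the scalar matrices in $M_k(R)$.

\begin{lemma}\label{lem:summand}
Let $R$ be a unital, nuclear \cstar-algebra with a separating family $(\pi_n)$ of unital finite-dimensional representations.
For every finite set $F\subset R$ and $\eps>0$ there are a finite direct sum $\pi:R\to M_k$ of members of this family, possibly with repetitions, and a column $v\in M_{k,1}(R)$ with
\[
v^*v=1\quad\text{and}\quad\|\pi(a)v-va\|<\eps\quad\text{for all }a\in F.
\]
\end{lemma}

\begin{proof}
Let $\CS$ be the point-norm closure of the set of maps $a\mapsto v^*\pi(a)v$, with $\pi$ as in the statement and $v$ an arbitrary column.
It is closed under sums.
We claim that $\id_R\in\CS$.
By nuclearity, it suffices to show that $\psi\circ\kappa\in\CS$ for all completely positive maps $\kappa:R\to M_d$ and $\psi:M_d\to R$.

Factor the positive matrix $[\psi(e_{ij})]\in M_d(R)$ as $b^*b$.
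Then $\psi(y)=\sum_lb_l^*yb_l$, where $b_l$ is the column with entries $b_{l1},\dots,b_{ld}$.
Next, $e_{ij}\otimes a\mapsto\kappa(a)_{ij}$ is a positive functional on $M_d(R)$.
The representations $\id_{M_d}\otimes\pi_n$ are separating, so by the Hahn--Banach theorem it is a weak-$*$ limit of finite sums of their vector functionals.
Equivalently, $\kappa$ is a pointwise limit of maps $s^*\pi(\,\cdot\,)s$ with scalar matrices $s$.
Each map $(sb_l)^*\pi(\,\cdot\,)(sb_l)$ lies in $\CS$, which proves the claim.

Take a net of pairs $(\pi,v)$ with $v^*\pi(a)v\to a$ for all $a\in R$.
Then $v^*v\to1$, so after replacing $v$ by $v(v^*v)^{-1/2}$ we may assume that $v^*v=1$.
Now
\[
|\pi(a)v-va|^2=v^*\pi(a^*a)v-v^*\pi(a^*)va-a^*v^*\pi(a)v+a^*a\longrightarrow0.\qedhere
\]
\end{proof}

The next result takes the place of both Dadarlat's theorem and the $\CW$-absorption theorem.

\begin{theorem}\label{thm:absorb}
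For every separable, nuclear \cstar-algebra $A$ there is a separable, unital, nuclear, monotracial \cstar-algebra $D$ with $D\otimes\CW\cong\CW$ such that $D$ satisfies the UCT if and only if $A$ does.
\end{theorem}

\begin{proof}
\emph{Step 1: Construction of $D$.}
Suspensions are quasidiagonal \cite{Vo91}, so the unitization $S$ of $\CC_0(0,1)\otimes A$ embeds unitally into a quotient $\prod_iM_{l_i}/\bigoplus_iM_{l_i}$.
Its preimage $R\subset\prod_iM_{l_i}$ is an extension of $S$ by $\bigoplus_iM_{l_i}$.
Thus $R$ is separable, unital and nuclear, and it satisfies the UCT if and only if $A$ does.
List the coordinate representations of $R$ as a sequence $\pi_n:R\to M_{d_n}$ in which each of them occurs infinitely often.

For a unital representation $\rho:R\to M_d$, define
\[
\varphi_\rho:R\to M_{1+d}(R),\qquad\varphi_\rho(a)=\diag(a,\rho(a)).
\]
Let $k_1=1$ and $k_{n+1}=k_n(1+d_n)$, and let $D$ be the inductive limit of the algebras $D_n=M_{k_n}\otimes R$ along the maps $\id\otimes\varphi_{\pi_n}$.
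For $m<n$, the embedding $D_m\to D_n$ has the form $\id\otimes\varphi_{\rho_{m,n}}$, where
\[
\rho_{m,m+1}=\pi_m,\qquad\rho_{m,n+1}=\pi_n\oplus(\rho_{m,n}\otimes1_{1+d_n}).
\]
In particular:
\begin{equation}\label{eq:contains}
\parbox{0.82\textwidth}{for fixed $m$, any finite direct sum of the $\pi_i$ is equivalent to a subrepresentation of $\rho_{m,n}$ once $n$ is large.}
\end{equation}

A non-zero ideal of $D$ contains a non-zero element of some $D_m$.
By \eqref{eq:contains}, the image of this element in some $D_n=M_{k_n}(R)$ has a non-zero scalar entry, so the ideal contains $1$.
Hence $D$ is simple.
Each $D_n$ has a tracial state, and hence so does $D$.
In $D_n$, a contraction from $D_m$ is the sum of a scalar matrix and a contraction supported in a corner of trace $k_m/k_n$.
Two tracial states on $D$ therefore differ on it by at most $2k_m/k_n$, which tends to $0$ as $n\to\infty$.
Hence $D$ is monotracial.

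\smallskip
\emph{Step 2: The UCT.}
Let $E$ be separable with $K_*(E)=0$.
Each connecting map is the orthogonal sum of a corner embedding and a map that factors through a matrix algebra.
As $KK_*(M_d,E)=0$ for all $d$, it induces an isomorphism $KK_*(D_{n+1},E)\to KK_*(D_n,E)$.
The Milnor sequence
\[
0\to{\varprojlim}^1KK_{*+1}(D_n,E)\to KK_*(D,E)\to\varprojlim KK_*(D_n,E)\to0
\]
for inductive limits of nuclear algebras \cite{RS87,Bla} now gives $KK_*(D,E)\cong KK_*(R,E)$.
By \eqref{eq:uct}, $D$ satisfies the UCT if and only if $R$ does.

\smallskip
\emph{Step 3: Absorption.}
We show that every finite subset of $D\otimes\CV$ lies arbitrarily close to a subalgebra isomorphic to $\CV$.
Fix $m\geq1$, $\eps>0$, and finite sets of contractions $F=F^*\subset R$ and $G\subset\CV$.
By linearity and density, it is enough to approximate the elements
\begin{equation}\label{eq:elements}
y\otimes a\otimes x\in D_m\otimes\CV\qquad(y\in M_{k_m},\ \|y\|\leq1,\ a\in F,\ x\in G)
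\end{equation}
within $5\eps$.

Take $N$ and $u$ from Lemma \ref{lem:erase}, and $\pi$ and $v$ from Lemma \ref{lem:summand}.
By \eqref{eq:contains}, there is $n>m$ such that $\rho=\rho_{m,n}$ contains $\pi^{\oplus N}$.
So there is a scalar isometry $s$ with $\rho(\,\cdot\,)s=s\pi^{\oplus N}(\,\cdot\,)$.
Put $r=k_n/k_m$ and
\[
w=\begin{pmatrix}1&0\\0&s\,v^{\oplus N}\end{pmatrix}\in M_{r,N+1}(R).
\]
We work with matrices over $R\otimes\CV^\sim$, on which $a\in R$ and $x\in\CV$ act by entrywise multiplication.
Then $a$ commutes with $u$, and $x$ commutes with $w$.
Moreover $w^*w=1$, and as $F=F^*$,
\[
\|\varphi_\rho(a)w-wa\|<\eps\quad\text{and}\quad\|w^*\varphi_\rho(a)-aw^*\|<\eps\qquad(a\in F).
\]
Consider the unitary
\[
U=wuw^*+(1-ww^*)=1+w(u-1)w^*\in M_r(R\otimes\CV^\sim).
\]
Both $\varphi_\rho(a)(U-1)$ and $(U-1)\varphi_\rho(a)$ are within $2\eps$ of $wa(u-1)w^*$, so
\begin{equation}\label{eq:one}
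\|U\varphi_\rho(a)U^*-\varphi_\rho(a)\|\leq4\eps\qquad(a\in F).
\end{equation}
Let $e\in M_r$ and $e'\in M_{N+1}$ be the upper left matrix units, so that $we'w^*=e$.
For $x\in G$ we have $UxU^*=w(uxu^*)w^*+(1-ww^*)x$ and $\|uxu^*-(1-e')x\|<\eps$.
Hence
\begin{equation}\label{eq:two}
\|UxU^*-(1-e)x\|<\eps\qquad(x\in G).
\end{equation}
Multiplying \eqref{eq:one} and \eqref{eq:two} gives
\[
\|U(\varphi_\rho(a)\otimes x)U^*-\diag(0,\rho(a))\otimes x\|\leq5\eps.
\]
The matrix $\diag(0,\rho(a))$ is scalar.
So the elements \eqref{eq:elements} lie within $5\eps$ of the subalgebra
\[
M_{k_m}\otimes U^*M_r(1_R\otimes\CV)U\ \subset\ D_n\otimes\CV,
\]
which is isomorphic to $M_{k_n}(\CV)\cong\CV$.

This local approximation shows that $K_0(D\otimes\CV)=0$, and by \ref{R:local} that $D\otimes\CV\in\FC$.
Thus $D\otimes\CW$ belongs to $\FC$ and has trivial $K_0$-group.
It is simple and monotracial by Step 1 and Remark \ref{rem:traces}, so $D\otimes\CW\cong\CW$ by \ref{R:iso}.
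\end{proof}

The theorem of Barlak and Szab\'o follows.

\begin{theorem}[{\cite[Theorem 2.3]{BS20}}]\label{thm:main}
For any two distinct primes $q_1$ and $q_2$, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{main:1}
Every separable, nuclear \cstar-algebra satisfies the UCT.
\item\label{main:2}
The algebra $\CW\rtimes_\alpha\IZ_p$ satisfies the UCT whenever $p\in\{q_1,q_2\}$ and $\alpha:\IZ_p\curvearrowright\CW$ is strongly outer and approximately representable.
\end{enumerate}
\end{theorem}

\begin{proof}
The crossed products in \ref{main:2} are separable and nuclear, so \ref{main:1} implies \ref{main:2}.

Assume \ref{main:2}.
Let $A$ be separable and nuclear, and take $D$ from Theorem \ref{thm:absorb}.
For $p\in\{q_1,q_2\}$, let $\gamma$ be the action from Proposition \ref{prop:model}.
Then $\id_D\otimes\gamma$ is a strongly outer, approximately representable action on $D\otimes\CW\cong\CW$.
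Its crossed product is
\[
D\otimes(\CW\rtimes_\gamma\IZ_p)\sim_{KK}(D\otimes M_{p^\infty})^{\oplus(p-1)}.
\]
Writing $Q_i=M_{q_i^\infty}$, we conclude that $D\otimes Q_1$ and $D\otimes Q_2$ satisfy the UCT.
So does $D\otimes Q_1\otimes Q_2$, which is an inductive limit of matrix algebras over $D\otimes Q_1$.
Let
\[
Z=\{f\in\CC([0,1],Q_1\otimes Q_2)\mid f(0)\in Q_1\otimes1,\ f(1)\in1\otimes Q_2\}.
\]
This is an extension of $Q_1\oplus Q_2$ by $\CC_0(0,1)\otimes Q_1\otimes Q_2$, so both $Z$ and $D\otimes Z$ satisfy the UCT.
The six-term sequence gives
\begin{align*}
K_0(Z)&\cong\IZ[1/q_1]\cap\IZ[1/q_2]=\IZ,\\
K_1(Z)&\cong\IZ[1/(q_1q_2)]\big/\big(\IZ[1/q_1]+\IZ[1/q_2]\big)=0.
\end{align*}
Hence $Z\sim_{KK}\IC$ and $D\sim_{KK}D\otimes Z$.
So $D$ satisfies the UCT, and therefore $A$ does.
\end{proof}

\begin{rem}
The isomorphism $D\otimes\CW\cong\CW$ in Theorem \ref{thm:absorb} is an instance of the general absorption theorem discussed in the introduction, which we do not reprove.
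The argument above works because we are free to replace $A$ by an algebra built from finite-dimensional representations.
Robert's uniqueness theorem then only has to be applied to maps defined on $\CV$, and the completely positive approximation property, used in Lemma \ref{lem:summand}, does the rest.
\end{rem}

\end{document}
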